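\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Dsv}{\mathcal{D}^{\rm SV}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ddiv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
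\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Special skeleta of affine log Calabi--Yau varieties]
{Special skeleta of affine log Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we study the topology of the special skeleton of an affine log Calabi--Yau variety, that is, the part of its dual complex formed by the valuations that induce klt degenerations.
We prove that every finite simplicial complex is the special skeleton of a smooth affine hypersurface with maximal boundary.
Up to homotopy, the suspension of every finite complex occurs for a variety of cluster type.
As a consequence, the space of Koll\'ar valuations of a klt singularity with a fixed complement, which is path connected by a theorem of Liu and Xu, can be the open cone over any finite complex.
We illustrate these results by computing the special skeleta of Markov--Hurwitz hypersurfaces of higher degree.
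\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a klt Fano variety. A valuation $v$ on $X$ is called \emph{special} if it degenerates $X$ to another klt Fano variety (see Definition~\ref{def:special}).
Special valuations, and their local counterparts known as Koll\'ar valuations, are the valuations that govern K-stability~\cite{Xu21,LXZ22,XZ25}.
To see how they fit together, one fixes a log canonical anticanonical divisor $D$ and looks at the special valuations in the dual complex $\Dc(X,D)$.
They form the \emph{special skeleton}
\[
\Dsv(X,D)\subseteq \Dc(X,D).
\]
For a toric pair this is the whole dual complex, which is a sphere.
The example of a nodal cubic in $\pp^2$, worked out by Liu, Xu, and Zhuang~\cite[Section 6]{LXZ22}, shows that it can be a proper subset.
In~\cite{Liu26}, Liu studies the special skeleton as an invariant of the affine log Calabi--Yau variety $U=X\setminus D$, and computes examples that disprove a local closedness conjecture from~\cite{LX24}.

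In the local setting there is a general restriction on the topology.
Liu and Xu~\cite{LX24} proved that the Koll\'ar valuations in the dual complex of a klt singularity with a fixed complement form a path connected space.
This raises the problem of which restrictions hold globally: \emph{which spaces are special skeleta?}
The case of most interest for mirror symmetry is that of maximal boundary, where the dual complex has the largest possible dimension.
We do not know of a conjectural answer in the literature.
The aim of this article is to show that, among finite simplicial complexes, there is no restriction at all.

\subsection{Special skeleta}
Our first theorem prescribes the special skeleton itself, and not only its homotopy type.

\begin{theorem}\label{introthm:main}
Let $\Delta$ be a finite simplicial complex.
Then, there exist a klt Fano variety $X$ and a reduced divisor $D$ on $X$ with the following properties:
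\begin{enumerate}
\item the pair $(X,D)$ is log canonical and $K_X+D\sim 0$;
\item the variety $X\setminus D$ is a smooth hypersurface in an affine space $\Aa^N$;
\item the dual complex $\Dc(X,D)$ is the boundary of an $(N-1)$-simplex, so the boundary $D$ is maximal; and
\item the special skeleton $\Dsv(X,D)$ is a subcomplex isomorphic to $\Delta$.
\end{enumerate}
\end{theorem}

Thus, the special skeleton of a smooth affine variety with maximal boundary can have any finite number of components, of any dimensions. It can have any finitely presented fundamental group, and arbitrary finite torsion in its homology.

The varieties in Theorem~\ref{introthm:main} are explicit, and so are their special degenerations.
The main point is to prove that no other valuation is special.
This cannot be read off from the equation, because on a dense open subset of the dual complex the initial form of the equation is reducible.
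We avoid computing the associated graded rings. Instead, we show that each unwanted valuation is dominated on $\oo(U)$ by another log canonical place.
The link between specialness and maximality for this order appears in~\cite{Liu26}.
The new ingredient is a monotonicity statement along certain lines in the cone over the dual complex (Proposition~\ref{prop:monotone}).

\subsection{Cluster type varieties}
A log Calabi--Yau variety is of \emph{cluster type} if it is a partial compactification of an algebraic torus, compatibly with the volume forms~\cite{Cor23,EFM24}.
These varieties are the closest relatives of toric varieties, so one might hope for their special skeleta to resemble spheres.
Our next theorem shows that this fails already for homology.

\begin{theorem}\label{introthm:cluster}
Let $\Delta$ be a finite simplicial complex.
Then, there exist a klt Fano variety $X$ and a reduced divisor $D$ on $X$ with the following properties:
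\begin{enumerate}
\item the pair $(X,D)$ is log canonical and $K_X+D\sim 0$;
\item the variety $X\setminus D$ contains an open algebraic torus whose invariant volume form has divisor $-D$ on $X$; and
\item the special skeleton $\Dsv(X,D)$ is a finite simplicial complex homotopy equivalent to the suspension of $\Delta$.
\end{enumerate}
\end{theorem}

\subsection{Koll\'ar valuations}
Passing to affine cones, we see that the connected spaces of Liu and Xu can have arbitrary links.

\begin{corollary}\label{introcor:local}
Let $\Delta$ be a finite simplicial complex.
Then, there exist a canonical hypersurface singularity $x\in C$ and a Cartier divisor $H$, with $(C,H)$ log canonical, such that the space of Koll\'ar valuations of $x\in C$ that are log canonical places of $(C,H)$, taken up to scaling, is homeomorphic to the open cone over $|\Delta|$.
\end{corollary}

\subsection{Markov--Hurwitz hypersurfaces}
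The same method applies to a classical shape of equation.

\begin{theorem}\label{introthm:MH}
Let $k\geq 3$ and $k+1\leq N\leq (k-1)^2+1$. For general $b$, let $X\subset \pp^N$ be the closure of the hypersurface
\[
y_1\cdots y_N=y_1^k+\dots+y_N^k+b,
\]
and let $D$ be its divisor at infinity.
Then, $\Dc(X,D)$ is the boundary of an $(N-1)$-simplex, and $\Dsv(X,D)$ is the union of its faces of dimension at most $N-k-2$.
\end{theorem}

Let us say what we do not prove.
The dimension of our examples grows with $\Delta$, and we do not classify special skeleta in a fixed dimension.
The varieties in Theorem~\ref{introthm:cluster} are singular, and we do not know whether the suspension can be removed.
We make no claim about the cluster varieties attached to quivers.

In Section~\ref{sec:prel}, we give the definitions and state a criterion that computes the special skeleton of a class of hypersurfaces (Theorem~\ref{thm:criterion}).
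In Section~\ref{sec:ex}, we apply it to examples and deduce Theorem~\ref{introthm:MH}.
Section~\ref{sec:lemmas} describes the log canonical places of these hypersurfaces, and Section~\ref{sec:geom} proves the criterion.
In Section~\ref{sec:realization}, we construct the hypersurfaces needed for Theorems~\ref{introthm:main} and~\ref{introthm:cluster} and Corollary~\ref{introcor:local}.

\section{Preliminaries}\label{sec:prel}

The ground field $\kk$ is algebraically closed and has characteristic zero.
In this section, we fix the terminology and introduce our hypersurfaces.
Singularities of pairs are as in~\cite{KM98}.

We write $\one$ for a vector with all entries equal to $1$.
Inequalities between vectors, strict or not, are meant in every coordinate.
A simplicial complex on $[N]=\{1,\dots,N\}$ is a family of subsets, called faces, that contains $\emptyset$ and is closed under taking subsets. We do not require singletons to be faces.

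\subsection{Special valuations}
In this subsection, we recall the notions of special and Koll\'ar valuations.

By an \emph{anticanonical pair}, we mean a log canonical pair $(X,D)$ such that $X$ is a klt Fano variety, $D$ is reduced, and $K_X+D\sim 0$.
An \emph{lc place} of $(X,D)$ is a real valuation $v$ of $\kk(X)$ with log discrepancy $A_{X,D}(v)=0$. We allow the trivial valuation.
On a crepant model with simple normal crossings, the lc places are the monomial valuations along the strata of the components with coefficient one.
The \emph{dual complex} $\Dc(X,D)$ is the space of non-trivial lc places modulo scaling.
We set
\[
R(X):=\bigoplus_{m\geq 0}H^0(X,\oo_X(mD)).
\]
Since $H^0(X,\oo_X(mD))\subset \kk(X)$, a valuation $v$ induces a filtration of $R(X)$.

\begin{definition}\label{def:special}
A non-trivial lc place $v$ is \emph{special} if $\gr_vR(X)$ is finitely generated and $\Proj\gr_vR(X)$ is a klt Fano variety.
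The \emph{special skeleton} $\Dsv(X,D)$ is the image of the special lc places in $\Dc(X,D)$.
\end{definition}

As $\gr_vR(X)$ is a domain, replacing $R(X)$ by a Veronese subring does not change the definition.
We use the following implication from a theorem of Zhuang.

\begin{theorem}[{\cite[Theorem 4.12]{Xu21}}]\label{thm:zhuang}
Let $v$ be a special divisorial valuation on a klt Fano variety $X$.
Then, there exist an effective divisor $\Gamma\sim_\qq -K_X$ and $c\in(0,1)$ such that $(X,c\Gamma)$ is log canonical and its only lc places are the multiples of $v$.
\end{theorem}

Let $x\in C$ be a klt singularity.
A quasi-monomial valuation $v$ centered at $x$ is a \emph{Koll\'ar valuation} if $\gr_v\oo_{C,x}$ is finitely generated and has klt spectrum.
The divisorial Koll\'ar valuations are given by Koll\'ar components; see~\cite{LX20,LX24}.
These are the prime divisors $E$ extracted by a blow-up $C'\to C$ for which $(C',E)$ is plt and $-(K_{C'}+E)$ is relatively ample.
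Pushing forward a general member of $|-(K_{C'}+E)|_\qq$, we obtain an effective divisor $\Theta$ such that, near $x$, the pair $(C,\Theta)$ is log canonical and $E$ is its only lc place.

\subsection{Hypersurfaces from matrices}\label{subsec:hyp}
In this subsection, we attach a pair and a simplicial complex to a square matrix.

Let $N\geq 3$, and let $M$ be a matrix with rows $m_1,\dots,m_N\in\zz^N_{\geq 0}$.
For $u\in\rr^N$, we put
\[
\gamma_j(u):=\langle m_j-\one,u\rangle,
\qquad
\sigma:=\{u\in\rr^N\mid \gamma_j(u)\geq 0 \text{ for all } j\in[N]\}.
\]

\begin{definition}\label{def:complex}
A subset $I\subseteq[N]$ is a face of the complex $\Delta(M)$ if there is no non-zero vector $a\geq 0$ with $\gamma_j(a)\geq 0$ for all $j\notin I$.
\end{definition}

\begin{definition}\label{def:admissible}
The matrix $M$ is \emph{admissible} if:
\begin{enumerate}
\item the forms $\gamma_1,\dots,\gamma_N$ are linearly independent, and each $m_j$ has a zero entry;
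\item the cone $\sigma$ contains no non-zero vector $a\geq 0$, that is, $\emptyset\in\Delta(M)$; and
\item there is a vector $d>0$ with $\gamma_j(d)<0$ for all $j$.
\end{enumerate}
It is \emph{smoothable} if, in addition, $-\one=\sum_j\mu_j(m_j-\one)$ with all $\mu_j>0$.
\end{definition}

Let $M$ be admissible. Then $\sigma$ is a simplicial cone with facets $\sigma_j:=\sigma\cap\{\gamma_j=0\}$.
For $u\in\sigma$, we write
\[
I(u):=\{j\mid \gamma_j(u)>0\}
\qquad\text{and}\qquad
J(u):=\{j\mid\gamma_j(u)=0\}.
\]
The space $(\partial\sigma\setminus\{0\})/\rr_{>0}$ is the boundary of the simplex with vertex set $[N]$, and the class of $u$ lies in the open face $I(u)$.

Consider the polynomials
\[
G:=y^{\one}-\sum_{j=1}^Ny^{m_j}-b
\qquad\text{and}\qquad
G_J:=y^{\one}-\sum_{j\in J}y^{m_j}\quad (J\subseteq[N])
\]
in $\kk[y_1,\dots,y_N]$.
If $M$ is smoothable, we take $b\in\kk$ general. Otherwise, we take $b=0$.
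Let $U\subset\Aa^N$ be the hypersurface $G=0$, and let $\Omega:=\Res(dy_1\wedge\dots\wedge dy_N/G)$.
If $M$ is smoothable, then $U$ is smooth by generic smoothness.

Fix an integral vector $d$ as in (3) such that any $N-1$ of its entries have greatest common divisor $1$.
This is possible because (3) defines an open cone, which contains vectors whose entries are distinct primes.
Grade $\kk[Z,Y_1,\dots,Y_N]$ by $\deg Z=1$ and $\deg Y_i=d_i$, and put $y_i=Y_i/Z^{d_i}$.
The homogenizations $G^h$ and $G_J^h$ have degree $\langle\one,d\rangle$, and by (3) they are congruent to $Y_1\cdots Y_N$ modulo $Z$.
We define
\[
X_M:=\Proj \kk[Z,Y]/(G^h)
\qquad\text{and}\qquad
D_M:=\{Z=0\}\subset X_M,
\]
so that $X_M\setminus D_M=U$.

The next condition asks the exponents to be large in comparison with certain slopes of $\sigma$.

\begin{definition}\label{def:steep}
A non-zero vector $a\geq 0$ is a \emph{steep direction} for $j\in[N]$ if $\gamma_j(a)=0$ and the following hold for every $l$ with $\gamma_l(a)<0$:
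\begin{enumerate}
\item the monomials $y^{m_j}$ and $y^{m_l}$ are coprime; and
\item there are variables $y_g$ and $y_h$, with exponents $p\geq 3$ in $y^{m_j}$ and $q\geq 3$ in $y^{m_l}$ respectively, such that
\begin{equation}\label{eq:steep}
-\gamma_l(a)\leq (pq-p-q)\min\Big\{\frac{a_g}{q-1},\,a_h\Big\}.
\end{equation}
\end{enumerate}
An admissible matrix is \emph{steep} if every $j\in[N]$ has a steep direction.
\end{definition}

All the results in the introduction will be derived from the following criterion.

\begin{theorem}\label{thm:criterion}
Let $M$ be an admissible matrix.
\begin{enumerate}
\item The pair $(X_M,D_M)$ is anticanonical, and $\ddiv\Omega=-D_M$.
\item The map $v\mapsto(v(y_1),\dots,v(y_N))$ identifies the space of lc places of $(X_M,D_M)$ with $\partial\sigma$.
\item If $M$ is steep, then under this identification $\Dsv(X_M,D_M)=|\Delta(M)|$.
\end{enumerate}
\end{theorem}

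\section{Explicit examples}\label{sec:ex}

In this section, we take Theorem~\ref{thm:criterion} for granted and compute some special skeleta.

\subsection{Sums of powers}
In this subsection, we treat the scalar matrices.

\begin{proof}[Proof of Theorem~\ref{introthm:MH}]
Let $M=k\cdot{\rm Id}$, so $\gamma_j(u)=ku_j-\sum_iu_i$.
We have $\sum_j(m_j-\one)=-(N-k)\one$ and $N>k$. It follows that $M$ is admissible and smoothable, with $d=\one$.

Let $J\subseteq[N]$ be non-empty.
Suppose that $a\geq 0$ is non-zero and $ka_j\geq\sum_ia_i$ for all $j\in J$. Summing over $J$ gives $|J|\leq k$.
Conversely, if $|J|\leq k$, then the indicator vector of $J$ satisfies these inequalities.
Hence, the faces of $\Delta(M)$ are the sets with at most $N-k-1$ elements.

Fix $j$, and let $a_j=1$ and $a_l=r:=(k-1)/(N-1)$ for $l\neq j$.
Then $\gamma_j(a)=0$, and $\gamma_l(a)=-k(1-r)$ for $l\neq j$.
The upper bound on $N$ says that $r\geq 1/(k-1)$. Therefore,
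\[
k(1-r)\leq \frac{k(k-2)}{k-1}=(k^2-2k)\min\Big\{\frac{1}{k-1},r\Big\}.
\]
So $M$ is steep, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{example}
For $(k,N)=(3,4)$, we get a quartic threefold with a maximal boundary, none of whose lc places is special.
For $(k,N)=(3,5)$, we get the quintic fourfold
\[
Y_1Y_2Y_3Y_4Y_5=Z^2(Y_1^3+\dots+Y_5^3)+bZ^5.
\]
Its dual complex is a $3$-sphere, and its special skeleton consists of five points.
Each of the five special degenerations erases $bZ^5$ and one of the cubes.
For $(k,N)=(4,7)$, the special skeleton is the complete graph on seven vertices.
\end{example}

\subsection{An example of cluster type}
In this subsection, we describe the building block for Theorem~\ref{introthm:cluster}.
We need an auxiliary version of Definition~\ref{def:complex}.

\begin{definition}\label{def:Sigma}
Let $E$ be a real matrix with $r$ rows.
A subset $I\subseteq[r]$ is a face of $\Sigma(E)$ if there is no non-zero vector $\xi\geq 0$ with $(E\xi)_i\geq 0$ for all $i\notin I$.
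\end{definition}

\begin{example}\label{ex:block}
Consider the matrix
\[
E_0=\begin{pmatrix}-3&1\\-2&-2\\1&-3\end{pmatrix}.
\]
The second row is negative on every non-zero $\xi\geq 0$, and it is the sum of the other two rows. So $\{1,3\}$ and $\{2\}$ are faces of $\Sigma(E_0)$.
The two coordinate vectors show that $\{1,2\}$ and $\{2,3\}$ are not.
Thus, $\Sigma(E_0)$ is the disjoint union of an edge and a point.
By Proposition~\ref{prop:construction} below, for $K\gg 0$ this complex is the special skeleton attached to the hypersurface
\[
w\,x_1x_2\,z_1\cdots z_{K-1}=x_1^{K-3}x_2^{K+1}+x_1^{K-2}x_2^{K-2}+x_1^{K+1}x_2^{K-3}+\sum_{l=1}^{K-1}z_l^K.
\]
Solving for $w$ exhibits an open algebraic torus in this variety.
\end{example}

\section{Further preliminaries and lemmas}\label{sec:lemmas}

In this section, we prove the first two parts of Theorem~\ref{thm:criterion} and describe the lc places by power series.
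We fix an admissible matrix $M$, and write $(X,D)=(X_M,D_M)$ and $T=\Gm^N\subset\Aa^N$.

\subsection{Non-degenerate hypersurfaces}
In this subsection, we control the singularities of $X$ and of its degenerations.

Let $F$ be a Laurent polynomial in $n$ variables, and let $u\in\rr^n$.
We denote by $u(F)$ the minimum of $\langle m,u\rangle$ over the exponents $m$ of $F$, and by $F_u$ the sum of the terms attaining it.
The polynomial $F$ is \emph{non-degenerate} if every $F_u$ defines a smooth, possibly empty, subscheme of the torus.
We use Khovanskii's description of the toric closures of such a hypersurface~\cite{Kho77}.
Take a smooth fan such that $u\mapsto u(F)$ is linear on each cone.
Then the closure of $\{F=0\}$ in the toric variety is smooth and transverse to all orbits.
Its intersection with the orbit of a cone $\tau$ is the image of $\{F_u=0\}$, for $u$ in the relative interior of $\tau$.

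A polynomial with affinely independent exponents is non-degenerate.
The vectors $\one,m_1,\dots,m_N$ are affinely independent, so every $G_J$ is non-degenerate.
As $b$ is zero or general, so is $G$.
The same then holds for $G_J^h$ and $G^h$.
When $b\neq 0$, smoothability gives $\langle-\one,u\rangle>0$ on $\sigma\setminus\{0\}$.
Hence, in all cases,
\begin{equation}\label{eq:initial}
\sigma=\{u\mid u(G)=\langle\one,u\rangle\}
\qquad\text{and}\qquad
G_u=G_{J(u)}\ \text{ for } u\in\sigma\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lem:klt}
Let $F=G$, or let $F=G_J$ with $[N]\setminus J\in\Delta(M)$.
Then, the affine cone $C_F:=\{F^h=0\}\subset\Aa^{N+1}$ is a klt variety, and $X_F:=\Proj\kk[Z,Y]/(F^h)$ is a klt Fano variety.
Moreover, $R(X)=\kk[Z,Y]/(G^h)$ and $\ddiv\Omega=-D$.
\end{lemma}

\begin{proof}
If $F=G$, we set $J=[N]$.
Choose a smooth subdivision of the orthant $\rr^{N+1}_{\geq 0}$ such that $u\mapsto u(F^h)$ is linear on each cone.
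It gives a log resolution of $(\Aa^{N+1},C_F)$ on which the strict transform of $C_F$ is smooth.
The toric divisor with primitive generator $(a_0,a)\geq 0$ has log discrepancy
\[
a_0+\langle\one,a\rangle-(a_0,a)(F^h).
\]
Suppose that this number is not positive.
The monomial $Y^{\one}$ forces $a_0=0$. The remaining monomials then give $\gamma_j(a)\geq 0$ for all $j\in J$, which contradicts $[N]\setminus J\in\Delta(M)$.
So $C_F$ contains no coordinate hyperplane, and $(\Aa^{N+1},C_F)$ is plt.
By~\cite[Theorem 5.50 and Proposition 5.51]{KM98}, $C_F$ is normal and klt. Being a cone, it is connected, hence irreducible.

The divisor $\{Z=0\}\subset C_F$ is the reduced union of the coordinate hyperplanes of $\Aa^N$.
By our choice of $d$, the group $\Gm$ acts on $C_F$ freely in codimension one.
The standard charts of $X_F$ are quotients of the klt slices $\{Z=1\}$ and $\{Y_i=1\}$ by finite groups acting freely in codimension one.
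So $X_F$ is klt by~\cite[Proposition 5.20]{KM98}.
Freeness in codimension one and normality also identify $\kk[Z,Y]/(F^h)$ with the section ring of the reduced ample divisor $D_F=\{Z=0\}\subset X_F$.

The dualizing sheaf of $C_F$ is generated by
\begin{equation}\label{eq:residue}
\Res\frac{dZ\wedge dY_1\wedge\dots\wedge dY_N}{F^h}
=\pm\, dZ\wedge\Res\frac{dy_1\wedge\dots\wedge dy_N}{F}.
\end{equation}
Over the generic point of a component of $D_F$, we can write $Z=s\zeta$, where $s$ is a coordinate on $\Gm$ and $\zeta$ is a local equation of $D_F$.
Hence, the last residue in~\eqref{eq:residue} has divisor $-D_F$ on $X_F$.
In particular, $-K_{X_F}\sim D_F$ is ample.
\end{proof}

\begin{lemma}\label{lem:irreducible}
Let $J\subseteq[N]$ be non-empty. Then $\{G_J=0\}\cap T$ is irreducible.
If no variable divides all the monomials $y^{m_j}$ with $j\in J$, then $G_J$ and $G_J^h$ are irreducible polynomials.
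\end{lemma}

\begin{proof}
Each $m_j-\one$ has an entry equal to $-1$, so it is primitive. This settles the first claim when $|J|=1$.
The characters $t_j=y^{m_j-\one}$ define an isogeny $T\to\Gm^N$.
So there is an isogeny $\Gm^N\to T$, with coordinates $s_1,\dots,s_N$ on the source, that pulls each $t_j$ back to $s_j^e$ for some $e\geq 1$.
The preimage of our hypersurface is $\sum_{j\in J}s_j^e=1$, which is irreducible when $|J|\geq 2$.
The second claim follows, since $\{G_J=0\}\cap T$ is reduced and the hypothesis excludes monomial factors.
\end{proof}

\subsection{Log canonical places}
In this subsection, we compute the dual complex.

\begin{proposition}\label{prop:places}
The pair $(X,D)$ is log canonical.
For each $u\in\partial\sigma$, there is a unique lc place $v_u$ with $v_u(y^m)=\langle m,u\rangle$ for all $m\in\zz^N$, and these are all the lc places.
\end{proposition}

\begin{proof}
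Take a smooth projective fan refining the normal fan of the Newton polytope of $G$.
Let $W$ be the closure of $U\cap T$ in the associated toric variety.
Then $W$ is smooth, and $B=W\setminus(U\cap T)$ has simple normal crossings.
On a toric chart, we have $G=y^mG'$, where $y^m$ is a monomial of $G$ and $G'$ is a local equation of $W$.
There, $\Omega$ equals $y^{\one-m}$ times a generator of $\omega_W(B)$.
Hence, along the part of $B$ cut out by the toric divisor with generator $\rho$, the form $\Omega$ has order
\[
\langle\one,\rho\rangle-\rho(G)-1\geq -1.
\]
By~\eqref{eq:initial}, equality holds if and only if $\rho\in\sigma$.

By Lemma~\ref{lem:klt}, $(W,-\ddiv\Omega)$ is a crepant model of $(X,D)$.
So $(X,D)$ is log canonical, and its lc places are the monomial valuations along the strata of $W$ indexed by the cones $\tau\subseteq\sigma$.
For $\tau\neq 0$, the stratum is non-empty exactly when $\tau\subseteq\partial\sigma$, by~\eqref{eq:initial}. In that case it is irreducible by Lemma~\ref{lem:irreducible}.
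\end{proof}

This proves parts (1) and (2) of Theorem~\ref{thm:criterion}.

\subsection{Power series expansions}\label{subsec:series}
In this subsection, we describe simultaneously all the valuations $v_u$ with $u$ in a given facet $\sigma_j$.

Choose a splitting $\zz^N=\zz(m_j-\one)\oplus L$.
Write $y^m=t^{\epsilon(m)}\chi^m$, where $t=y^{m_j-\one}$ and $\chi^m$ is the monomial of the projection of $m$ to $L$.
The lattice $L$ is dual to the hyperplane $\{\gamma_j=0\}$, in which $\sigma_j$ is a full-dimensional cone.
Let $P=\sigma_j^\vee\cap L$. We have
\[
y^{-\one}G=1-t-\sum_{i\neq j}t^{\epsilon(m_i-\one)}\chi^{m_i-\one}-b\,t^{\epsilon(-\one)}\chi^{-\one},
\]
and every monomial $\chi^m$ that occurs here has its exponent in $P\setminus\{0\}$.
So this equation defines a hypersurface in $\Gm\times\Spec\kk[P]$ that is \'etale over $\Spec\kk[P]$ at the point $(1,0)$.
By Hensel's lemma, we can solve for $t$ as a power series with constant term $1$ in the monomials $\chi^m$ that occur in the equation.
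In this way, every $f\in\oo(U\cap T)$ acquires an expansion
\[
f=\sum_{m\in L}c_m\chi^m,
\]
whose support lies in a translate of $P$.

Near $(1,0)$, the form $\Omega$ is a unit times the pullback of the invariant volume form of $\Spec\kk[L]$.
So the monomial valuations at this toroidal point are lc places.
By the uniqueness in Proposition~\ref{prop:places},
\begin{equation}\label{eq:min}
v_u(f)=\min\{\langle m,u\rangle\mid c_m\neq 0\}
\qquad(u\in\sigma_j).
\end{equation}
The support of $f$ generates a finitely generated $P$-module, so finitely many exponents suffice in~\eqref{eq:min}.
In particular, for $f\neq 0$, \emph{the function $u\mapsto v_u(f)$ is continuous and concave on $\sigma_j$}.

Let $\ini_uf$ be the sum of the terms attaining the minimum in~\eqref{eq:min}.
Then $\gr_{v_u}R(X)$ is isomorphic to the ring $R_u$ spanned by the series $(\ini_uf)Z^n$, with $f\in H^0(X,\oo_X(nD))$.
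In each degree $n$, the rings $R_u$ and $R(X)$ have the same dimension.

The following lemma is a case of a standard argument; compare~\cite[Section 4]{LXZ22}.

\begin{lemma}\label{lem:rational}
Let $u\in\partial\sigma$ be such that $\gr_{v_u}R(X)$ is finitely generated.
Then, there is a rational point $u'\in\partial\sigma$ with $I(u')=I(u)$ and $\gr_{v_{u'}}R(X)\simeq\gr_{v_u}R(X)$ as graded rings.
\end{lemma}

\begin{proof}
Choose $j\in J(u)$ and generators $(\ini_uf_i)Z^{n_i}$ of $R_u$.
The conditions $I(u')=I(u)$ and $\ini_{u'}f_i=\ini_uf_i$ define a relatively open rational polyhedral cone in $\sigma_j$ that contains $u$.
Let $u'$ be a rational point of this cone.
Then $R_u\subseteq R_{u'}$, and equality follows by comparing dimensions in each degree.
\end{proof}

When the initial form of the equation is prime, it presents the associated graded ring. This is familiar from the theory of Khovanskii bases~\cite{KaMa19}. We include a proof.

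\begin{lemma}\label{lem:prime}
Let $u\in\partial\sigma\setminus\{0\}$ and $J=J(u)$.
Assume that no variable divides all the monomials $y^{m_i}$ with $i\in J$. Then, the following hold:
\begin{enumerate}
\item we have $\gr_{v_u}R(X)\simeq\kk[Z,Y]/(G_J^h)$; and
\item every non-zero $f\in\oo(U)$ is the restriction of a polynomial $F$ with
\[
v_u(f)=u(F)
\qquad\text{and}\qquad
\ini_uf=F_u(\ini_uy_1,\dots,\ini_uy_N).
\]
\end{enumerate}
Here, initial forms are taken in the expansion attached to any $j\in J$.
\end{lemma}

\begin{proof}
Give $Z$ weight $0$ and $Y_i$ weight $u_i$. The part of lowest weight of $G^h$ is $G_J^h$.
Consider the homomorphism $\phi\colon\kk[Z,Y]\to R_u$ with $\phi(Z)=Z$ and $\phi(Y_i)=(\ini_uy_i)Z^{d_i}$.
It kills $G_J^h$.
The fraction field of its image contains $Z$ and all the monomials $\chi^m$, so it has transcendence degree at least $N$.
Since $G_J^h$ is irreducible by Lemma~\ref{lem:irreducible}, we get $\ker\phi=(G_J^h)$.

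Let $f\in H^0(X,\oo_X(nD))$ be non-zero.
Among the homogeneous polynomials $\widetilde F$ of degree $n$ that represent $fZ^n$, choose one whose lowest weight is as large as possible. There are only finitely many possible weights.
Let $\widetilde F_0$ be its part of lowest weight.
If $\widetilde F_0=QG_J^h$, then $\widetilde F-QG^h$ is a representative with larger lowest weight, a contradiction.
So $\phi(\widetilde F_0)\neq 0$, and therefore $\phi(\widetilde F_0)=(\ini_uf)Z^n$.
This shows that $\phi$ is surjective. Setting $Z=1$ gives (2).
\end{proof}

\section{Geometry of the special skeleton}\label{sec:geom}

In this section, we prove the last part of Theorem~\ref{thm:criterion}.
We keep the notation of Section~\ref{sec:lemmas}.
For $u,u'\in\partial\sigma$, we write $v_u\preceq v_{u'}$ if $v_u(f)\leq v_{u'}(f)$ for every $f\in\oo(U)$.
Taking $f=y_i$, we see that this implies $u\leq u'$.

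We start with an estimate on the codimension two faces of $\sigma$. There, the initial form of $G$ is a trinomial, so cancellations are measured by the vanishing order of a rational function on $\pp^1$.

\begin{lemma}\label{lem:trinomial}
Let $a$ be a steep direction for $j$, and let $l$ satisfy $\gamma_l(a)<0$.
Let $u\in\sigma$ be such that $J(u)=\{j,l\}$, and let $f\in\oo(U)$ be non-zero.
Then, in the expansion attached to $j$, the series $\ini_uf$ has an exponent $m$ with $\langle m,a\rangle\geq 0$.
\end{lemma}

\begin{proof}
The pairing of $a$ with $L$ is well defined because $\gamma_j(a)=0$, and $u\neq 0$ because $N\geq 3$.
Put $\bar y_i=\ini_uy_i$ and $z=\chi^{m_l-\one}$.
Among the monomials that occur in the series for $t$, those of $u$-weight zero are powers of $z$. So
\begin{equation}\label{eq:shape}
\bar y^{\,e}\in\chi^e\,(1+z\kk[[z]])
\qquad(e\in\zz^N).
\end{equation}
By~\eqref{eq:initial}, we also have $\bar y^{\,m_j-\one}+\bar y^{\,m_l-\one}=1$.

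The monomials $y^{m_j}$ and $y^{m_l}$ are coprime. Hence, Lemma~\ref{lem:prime} expresses $\ini_uf$ as a polynomial in $\bar y_1,\dots,\bar y_N$.
Group the terms of this polynomial by the class of their exponent modulo $\zz(m_j-\one)+\zz(m_l-\one)$.
By~\eqref{eq:shape}, distinct groups give series with disjoint supports.
Pick a group whose series is non-zero, and write it as
\[
y^e\sum_{\alpha,\beta}c_{\alpha\beta}\,y^{\alpha(m_j-\one)+\beta(m_l-\one)}.
\]
We choose $y^e$ among the terms of the group in such a way that $c_{00}\neq 0$, and $\alpha+\beta\leq 0$ whenever $c_{\alpha\beta}\neq 0$. In particular, $e\geq 0$.
Let $-A\leq 0$ be the smallest value of $\alpha$ that occurs.

The series of our group is $\bar y^{\,e}\,\Phi(\bar y^{\,m_l-\one})$, where
\[
\Phi(s)=\sum_{\alpha,\beta}c_{\alpha\beta}(1-s)^\alpha s^\beta.
\]
So $\Phi$ is a non-zero rational function. Let $n\in\zz$ be its order at $s=0$.
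By~\eqref{eq:shape}, the class of $m=e+n(m_l-\one)$ is an exponent of $\ini_uf$.
The function $\Phi$ is regular at $s=\infty$. Away from $s=0$, its only possible pole is at $s=1$, with order at most $A$.
Since a principal divisor on $\pp^1$ has degree zero,
\begin{equation}\label{eq:nA}
n\leq A.
\end{equation}

Now, we bound $A$. Let $y_g,y_h,p,q$ be as in Definition~\ref{def:steep}.
Take a term with $\alpha=-A$, and set $\rho=\alpha+\beta$.
Its exponents in $y_g$ and $y_h$ are non-negative. This reads
\[
e_g-pA-\rho\geq 0
\qquad\text{and}\qquad
e_h+qA+(q-1)\rho\geq 0.
\]
Adding $q-1$ times the first inequality to the second gives
\[
(pq-p-q)A\leq(q-1)e_g+e_h.
\]
Combining this with~\eqref{eq:steep} and~\eqref{eq:nA}, we obtain
\[
-n\gamma_l(a)\leq-A\gamma_l(a)\leq a_ge_g+a_he_h\leq\langle e,a\rangle.
\]
Hence, $\langle m,a\rangle=\langle e,a\rangle+n\gamma_l(a)\geq 0$.
\end{proof}

Concavity spreads this estimate over the whole facet.

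\begin{proposition}\label{prop:monotone}
Let $a$ be a steep direction for $j$.
If $u$ and $u+sa$ lie in $\sigma_j$, with $s\geq 0$, then $v_u\preceq v_{u+sa}$.
\end{proposition}

\begin{proof}
Fix a non-zero $f\in\oo(U)$.
By continuity, we may add to $u$ a small general vector in the relative interior of $\sigma_j$.
By admissibility $a\notin\sigma$, so the ray $u+\rr_{\geq 0}a$ leaves $\sigma_j$ at a point $u'=u+s_0a$, with $s_0\geq s$.
Since $u$ is general, $J(u')=\{j,l\}$ for some $l$ with $\gamma_l(a)<0$.
By Lemma~\ref{lem:trinomial}, the expansion of $f$ has an exponent $m$ with $\langle m,u'\rangle=v_{u'}(f)$ and $\langle m,a\rangle\geq 0$.
For $0\leq r\leq s_0$, formula~\eqref{eq:min} gives
\[
v_{u+ra}(f)\leq\langle m,u+ra\rangle\leq\langle m,u'\rangle=v_{u'}(f).
\]
Thus, the concave function $r\mapsto v_{u+ra}(f)$ on $[0,s_0]$ attains its maximum at $s_0$. It is therefore non-decreasing.
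\end{proof}

\begin{proposition}\label{prop:dominated}
Assume that $M$ is steep. Let $u\in\partial\sigma$ with $I(u)\notin\Delta(M)$.
Then, there exists $u'\in\partial\sigma$ with $u'\neq u$ and $v_u\preceq v_{u'}$.
\end{proposition}

\begin{proof}
We have $u\neq 0$, because $\emptyset\in\Delta(M)$. Let $J=J(u)$.

First, suppose that some variable divides $y^{m_j}$ for all $j\in J$.
Pick $j\in J$ and a steep direction $a$ for $j$.
If $\gamma_l(a)<0$, then $y^{m_l}$ is coprime to $y^{m_j}$, so $l\notin J$ and $\gamma_l(u)>0$.
Hence, $u'=u+sa$ lies in $\sigma_j$ for small $s>0$, and Proposition~\ref{prop:monotone} applies.

Next, suppose that there is no such variable.
As $I(u)\notin\Delta(M)$, there is a non-zero $a\geq 0$ with $\gamma_j(a)\geq 0$ for all $j\in J$.
Then $u+sa\in\sigma$ for small $s>0$.
Since $a\notin\sigma$, there is a largest such $s$, and the point $u'=u+sa$ lies in $\partial\sigma$.
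Given a non-zero $f\in\oo(U)$, choose a polynomial $F$ as in Lemma~\ref{lem:prime}.
As $u'\geq u$ and $F$ has non-negative exponents, we get
\[
v_{u'}(f)\geq u'(F)\geq u(F)=v_u(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Only part (3) remains. Let $u\in\partial\sigma\setminus\{0\}$ and $J=J(u)$.

Assume that $I(u)\in\Delta(M)$.
If a variable $y_i$ divided all the $y^{m_j}$ with $j\in J$, then the $i$-th coordinate vector would violate Definition~\ref{def:complex}.
So Lemma~\ref{lem:prime} gives $\gr_{v_u}R(X)\simeq\kk[Z,Y]/(G_J^h)$.
By Lemma~\ref{lem:klt}, the valuation $v_u$ is special.

Assume now that $I(u)\notin\Delta(M)$, and suppose that $v_u$ is special.
By Lemma~\ref{lem:rational}, we may take $u$ rational, so that $v_u$ is divisorial.
Let $\Gamma$ and $c$ be as in Theorem~\ref{thm:zhuang}.
Write $n\Gamma=nD+\ddiv f$, with $n\geq 1$ and $f\in\oo(U)$.
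For $w\in\partial\sigma$, we have
\begin{equation}\label{eq:vD}
A_X(v_w)=v_w(D)=\max\{0,-w_1/d_1,\dots,-w_N/d_N\},
\end{equation}
which is positive if $w\neq 0$. Therefore,
\begin{equation}\label{eq:discrepancy}
A_{X,c\Gamma}(v_w)=(1-c)\,v_w(D)-\frac{c}{n}\,v_w(f).
\end{equation}
Let $u'$ be given by Proposition~\ref{prop:dominated}.
Then $v_{u'}(f)\geq v_u(f)$. Since $u'\geq u$, we also have $v_{u'}(D)\leq v_u(D)$.
By~\eqref{eq:discrepancy},
\[
0\leq A_{X,c\Gamma}(v_{u'})\leq A_{X,c\Gamma}(v_u)=0.
\]
So $v_{u'}$ is an lc place of $(X,c\Gamma)$, and $v_{u'}(D)=v_u(D)>0$.
The first fact makes $v_{u'}$ a multiple of $v_u$, and the second then gives $u'=u$. This is a contradiction.
\end{proof}

\section{Simplicial complexes as special skeleta}\label{sec:realization}

In this section, we build steep matrices with a prescribed complex and deduce the main theorems.
We first realize $\Delta$ as a complex $\Sigma(E)$, as in Definition~\ref{def:Sigma}. We then insert $E$ into the equation of a Dwork hypersurface of large degree.

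We use Ville's theorem of the alternative; see~\cite[Section 7.8]{Sch86}.
It states that, for a real matrix $A$, exactly one of the following holds: there is a non-zero $\xi\geq 0$ with $A\xi\geq 0$, or there is $\pi\geq 0$ with $A^{\rm T}\pi<0$.
In particular, $I\in\Sigma(E)$ if and only if there is a vector $\pi\geq 0$ that vanishes on $I$ and satisfies $E^{\rm T}\pi<0$.

\begin{lemma}\label{lem:E}
Let $\Delta$ be a finite simplicial complex.
Then, there is an invertible integer matrix $E$ with $\Sigma(E)=\Delta$, $E^{-1}\one<0$, and $(E^{\rm T})^{-1}\one<0$.
\end{lemma}

\begin{proof}
Let $[n]$ be the ground set of $\Delta$, and let $I_1,\dots,I_f$ be its maximal faces, so $f\geq 1$.
Set $c=n+f$, and regard $\Delta$ as a complex on $[c]$.
Consider the open convex cone
\[
\Lambda=\Big\{\pi\in\rr^c \Bigm| \sum_{i\in J}\pi_i>0\text{ for every } J\subseteq[c]\text{ with }J\notin\Delta\Big\}.
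\]
The last $f$ coordinates are positive on $\Lambda$.
For $1\leq k\leq f$, define $\pi^k\in\qq^c$ to be $0$ on $I_k$, to be $2$ at the index $n+k$, and to be $1$ elsewhere.
These vectors lie in $\Lambda$, and their last $f$ coordinates show that they are linearly independent.
Extend them to a basis $\pi^1,\dots,\pi^c$ of $\qq^c$ contained in $\Lambda$.
For a small rational $\varepsilon>0$, the vectors $\theta^k=\pi^k-\varepsilon\sum_i\pi^i$ form another basis contained in $\Lambda$, and
\[
\pi^k=\theta^k+\frac{\varepsilon}{1-c\varepsilon}\sum_i\theta^i.
\]
Define $E$ by requiring $-E^{\rm T}\theta^k$ to be the $k$-th coordinate vector. Then
\begin{equation}\label{eq:sandwich}
E^{\rm T}\pi^k<0\ \text{ for all }k,
\qquad\text{and}\qquad
\{\pi\neq 0\mid E^{\rm T}\pi\leq 0\}\subseteq\Lambda.
\end{equation}
The first property shows that each $I_k$ is a face of $\Sigma(E)$.
The second shows that no $\pi$ with $E^{\rm T}\pi<0$ vanishes on a set $J\notin\Delta$.
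So $\Sigma(E)=\Delta$.

Perturbing $\pi^1$, we find a rational $\pi>0$ with $E^{\rm T}\pi<0$.
There is no non-zero $\pi'\geq 0$ with $E^{\rm T}\pi'\geq 0$: by~\eqref{eq:sandwich} the vector $-\pi'$ would lie in $\Lambda$, although its last coordinate is not positive.
Applying Ville's theorem to $E^{\rm T}$ and perturbing, we find a rational $\xi>0$ with $E\xi<0$.

Let $Q_1$ and $Q_2$ be the positive diagonal matrices with $Q_1E\xi=-\one$ and $Q_2E^{\rm T}\pi=-\one$.
The matrix $Q_1EQ_2$ has the same complex as $E$.
It sends $Q_2^{-1}\xi>0$ to $-\one$, and its transpose sends $Q_1^{-1}\pi>0$ to $-\one$.
We finish by clearing denominators.
\end{proof}

Let $E$ be an integer matrix with $c$ columns and rows $E_1,\dots,E_r$, where $r\in\{c,c+1\}$.
For a large integer $K$, we take $N=r+K-1$ variables, named
\[
x_1,\dots,x_c,\quad z_1,\dots,z_{K-1},\quad\text{and also } w\text{ if }r=c+1.
\]
Let $M_K(E)$ be the square matrix of exponents of the monomials
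\[
x^{K\one+E_i}\quad(1\leq i\leq r)
\qquad\text{and}\qquad
z_l^K\quad(1\leq l\leq K-1).
\]
Write a vector of $\rr^N$ as $a=(\xi,\eta,\omega)$, with $\omega=0$ if $r=c$. Let $|\cdot|$ denote the sum of the entries.
The linear forms of Subsection~\ref{subsec:hyp} become
\begin{equation}\label{eq:gammas}
\gamma_i(a)=K|\xi|+(E\xi)_i-|a|
\qquad\text{and}\qquad
\gamma_{r+l}(a)=K\eta_l-|a|.
\end{equation}

\begin{proposition}\label{prop:construction}
Assume that $E$ satisfies the following conditions:
\begin{enumerate}
\item[(a)] $E$ has rank $c$, and $\one$ is not in the image of $E$ if $r=c+1$;
\item[(b)] $\emptyset\in\Sigma(E)$, and there is $\xi>0$ with $E\xi<0$; and
\item[(c)] for each $i\in[r]$, there is $\xi>0$ with $(E\xi)_i=\min_k(E\xi)_k<0$.
\end{enumerate}
Then, for $K\gg 0$, the matrix $M=M_K(E)$ is admissible and steep, and $\Delta(M)=\Sigma(E)$.
If $r=c$ and $(E^{\rm T})^{-1}\one<0$, then $M$ is also smoothable.
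\end{proposition}

\begin{proof}
For $K\gg 0$, all the exponents $K+E_{ik}$ are at least $3$. Each row of $M$ has a zero entry.

First, we show that the forms $\gamma_j$ are linearly independent.
Suppose that they all vanish at $a$. Then $\eta_l=|a|/K$ for all $l$, and $E\xi=(|a|-K|\xi|)\one$.
From $|a|=|\xi|+(K-1)|a|/K+\omega$, we get $|a|-K|\xi|=K\omega$.
If $r=c$, then $\omega=0$ by convention. If $r=c+1$, then $\omega=0$ by (a).
So $E\xi=0$, which gives $\xi=0$, $|a|=0$, and $a=0$.

Next, we construct steep directions.
Given $i\in[r]$, take $\xi$ as in (c), with $|\xi|=1$, and set $\kappa=-(E\xi)_i>0$. These do not depend on $K$.
Given also $l\in[K-1]$, let $a^{i,l}=(\xi,\eta,0)$, where
\[
\eta_l=1-\frac{2\kappa}{K}
\qquad\text{and}\qquad
\eta_{l'}=1-\frac{\kappa}{K}\quad(l'\neq l).
\]
For $K\gg 0$, this vector is non-negative, and $|a^{i,l}|=K-\kappa$.
By~\eqref{eq:gammas}, its values are
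\begin{equation}\label{eq:values}
\gamma_i=0,\qquad
\gamma_k\geq 0\ \ (k\in[r]),\qquad
\gamma_{r+l'}=0\ \ (l'\neq l),\qquad
\gamma_{r+l}=-\kappa.
\end{equation}
The monomial $z_l^K$ is coprime to all the others.
Let $j=i$, or let $j=r+l'$ with $l'\neq l$.
In~\eqref{eq:steep}, we have $q=K$ and $p=K+O(1)$, and the entries $a_g$ and $a_h$ are bounded away from zero.
So the right-hand side tends to infinity with $K$, while the left-hand side equals $\kappa$.
Thus, $a^{i,l}$ is a steep direction for $j$ when $K\gg 0$. Every $j\in[N]$ arises in this way.

Now, we compute $\Delta(M)$.
By~\eqref{eq:values}, no face of $\Delta(M)$ contains an index $r+l$. So let $I\subseteq[r]$.
Suppose that a non-zero $\xi\geq 0$ satisfies $(E\xi)_i\geq 0$ for $i\in[r]\setminus I$.
Then the vector $a=(\xi,|\xi|\one,0)$ has $|a|=K|\xi|$, and it shows that $I\notin\Delta(M)$.
This covers the case $I=[r]$, which is a face of neither complex.
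Conversely, let $I\neq[r]$, and let $a\geq 0$ be non-zero with $\gamma_j(a)\geq 0$ for all $j\notin I$.
Then $\eta_l\geq|a|/K$ for all $l$, and hence $K|\xi|\leq|a|$.
For $i\in[r]\setminus I$, we obtain
\[
(E\xi)_i\geq|a|-K|\xi|\geq 0.
\]
Since $|a|>0$, this inequality also rules out $\xi=0$. So $I\notin\Sigma(E)$.
We conclude that $\Delta(M)=\Sigma(E)$. In particular, $\emptyset\in\Delta(M)$ by (b).

To find the vector $d$, take $\xi$ as in (b), with $|\xi|=1$, and consider $(\xi,(1-\varepsilon)\one,0)$.
Its values are $\gamma_{r+l}=-\varepsilon$ and $\gamma_i=(E\xi)_i+(K-1)\varepsilon$, which are negative for small $\varepsilon>0$.
If $r=c+1$, we replace the last entry by a small positive number.
Hence, $M$ is admissible and steep.

Finally, assume that $r=c$ and $(E^{\rm T})^{-1}\one<0$.
Then, there is $\pi>0$ with $|\pi|=1$ and $E^{\rm T}\pi=-\kappa\one$ for some $\kappa>0$.
Put $\lambda_i=\pi_i/(K-\kappa)$ and $\lambda_{r+l}=1/K$.
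We have $\sum_j\lambda_jm_j=\one$ and $|\lambda|>1$.
Therefore, $\sum_j\lambda_j(m_j-\one)=-(|\lambda|-1)\one$, and $M$ is smoothable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:main}]
Let $E$ be given by Lemma~\ref{lem:E}.
The vector $\xi=-E^{-1}\one>0$ shows that conditions (b) and (c) of Proposition~\ref{prop:construction} hold, and (a) holds because $E$ is invertible.
So, for $K\gg 0$, the matrix $M=M_K(E)$ is steep and smoothable, with $\Delta(M)=\Delta$.
The hypersurface $U$ is smooth, and the remaining claims follow from Theorem~\ref{thm:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:cluster}]
Let $E'$ be given by Lemma~\ref{lem:E}. Let $E$ be the block diagonal matrix with blocks $E'$ and $E_0$, where $E_0$ is the matrix of Example~\ref{ex:block}.
Then $E$ has one more row than columns.
By Definition~\ref{def:Sigma}, the complex $\Sigma(E)$ is the join of $\Delta$ and $\Sigma(E_0)$.
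Since $\Sigma(E_0)$ is homotopy equivalent to two points, this join is homotopy equivalent to the suspension of $\Delta$.

We check the hypotheses of Proposition~\ref{prop:construction}.
The matrix $E$ has full column rank.
The second row of $E_0$ is the sum of the other two, so $\one$ is not in the image of $E$. This proves (a).
For (b), we note that $E_0\one<0$.
The three rows of $E_0$ satisfy (c) with the vectors $(4,1)$, $(1,1)$, and $(1,4)$, respectively.
To obtain (c) for a row of $E$, we take the vector that works for its block and complete it with very small positive entries.

By Theorem~\ref{thm:criterion}, the pair attached to $M_K(E)$, for $K\gg 0$, satisfies (1) and (3).
The variable $w$ appears in $G$ only through the product of all the variables.
Hence, the open subset of $U$ where the $x_i$ and $z_l$ do not vanish projects isomorphically onto $\Gm^{N-1}$.
On this subset,
\[
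\Omega=\pm\frac{dx_1\wedge\dots\wedge dx_c\wedge dz_1\wedge\dots\wedge dz_{K-1}}{\partial G/\partial w}
\]
is the invariant volume form of the torus. As $\ddiv\Omega=-D$, we obtain (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{introcor:local}]
Let $M$ and $(X,D)$ be as in the proof of Theorem~\ref{introthm:main}.
Let $x\in C$ be the vertex of $\Spec R(X)$, and let $H=\{Z=0\}$.
By Lemma~\ref{lem:klt}, $C$ is a klt hypersurface, hence canonical.
By~\eqref{eq:residue}, the form $(dZ/Z)\wedge\Omega$ has divisor $-H$.
So $W\times\pp^1$, with $W$ as in the proof of Proposition~\ref{prop:places}, carries a crepant model of $(C,H)$ with simple normal crossings.
It follows that $(C,H)$ is log canonical, and that its lc places are those valuations
\[
v_{u,s}\Big(\sum_nf_nZ^n\Big)=\min_n\{v_u(f_n)+ns\}
\qquad(u\in\partial\sigma,\ s\in\rr)
\]
which have a center on $C$.
The center is $x$ if and only if $s>0$ and $u_i+sd_i>0$ for all $i$. By~\eqref{eq:vD}, this means $s>v_u(D)$.
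We have $A_C(v_{u,s})=v_{u,s}(Z)=s$, and we normalize by $s=1$.
Moreover, $\gr_{v_{u,s}}\oo_{C,x}\simeq\gr_{v_u}R(X)$.

If $I(u)\in\Delta$, then this ring is finitely generated with klt spectrum, by Lemmas~\ref{lem:klt} and~\ref{lem:prime}. This includes the case $u=0$.

Suppose that $v_{u,1}$ is a Koll\'ar valuation with $I(u)\notin\Delta$.
By Lemma~\ref{lem:rational}, after rescaling we may assume that $u$ is rational and $v_u(D)<1$.
Then $v_{u,1}$ is given by a Koll\'ar component. So, up to scaling, it is the only lc place of some log canonical pair $(C,\Theta)$ near $x$.
Take $u'$ as in Proposition~\ref{prop:dominated}.
As $v_{u'}(D)\leq v_u(D)<1$, the valuation $v_{u',1}$ is centered at $x$, and $v_{u',1}\geq v_{u,1}$ on $\oo_{C,x}$.
Both valuations have log discrepancy $1$ over $C$, and $\Theta$ is effective and $\qq$-Cartier.
So $v_{u',1}$ is also an lc place of $(C,\Theta)$. It is not a multiple of $v_{u,1}$, because both take the value $1$ on $Z$ and $u'\neq u$. This is a contradiction.

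We conclude that the space in question is
\[
\{u\in\partial\sigma\mid I(u)\in\Delta\text{ and }v_u(D)<1\},
\]
which is the open cone over $|\Delta|$.
\end{proof}

\end{document}
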